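\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Lo}{\mathbf{L^1}}
\newcommand{\Li}{\mathbf{L^\infty}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{On the Well Posedness of the Spherically Symmetric\\ Einstein--Euler Equations with Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Einstein equations for a spherically symmetric perfect fluid with pressure $p=\sigma^2\rho$, outside a ball. Solutions with shocks and arbitrarily large total variation were constructed by Groah and Temple. We prove that entropy solutions of bounded variation are unique and depend Lipschitz continuously, in $\Lo$, on the initial data. Neither smallness nor further regularity is assumed. The result follows from a stability estimate for the relativistic Euler equations with a variable coefficient and a source.

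\medskip\noindent\textbf{MSC 2020:} 35L65; 35Q75; 35Q76; 83C05.
\end{abstract}

\tableofcontents

\section{Introduction}

A self gravitating fluid is described by two coupled systems. The Euler equations move the fluid in a given metric, and the Einstein equations determine the metric from the fluid. Since shocks form, the model is predictive only if its \emph{weak} solutions are determined by the data. We prove that this is so in spherical symmetry, away from the centre, for solutions of bounded variation.

Fix a sound speed $\sigma\in\,]0,1[$. A fluid with density $\rho>0$, radial velocity $v\in\,]-1,1[$ and pressure $p=\sigma^2\rho$ has energy, momentum and stress
\begin{equation}\label{eq:EJS}
E=\rho\,\frac{1+\sigma^2v^2}{1-v^2},\qquad
J=\rho\,\frac{(1+\sigma^2)v}{1-v^2},\qquad
S=\rho\,\frac{\sigma^2+v^2}{1-v^2}.
\end{equation}
Write the metric as $(1-2M/r)^{-1}(-b^2dt^2+dr^2)+r^2d\Omega^2$. For Lipschitz metrics, the Einstein--Euler equations reduce, see~\cite{GT00}, to
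\begin{equation}\label{eq:EE}
\begin{cases}
\partial_t(r^2E)+\partial_r(r^2bJ)=0\\
\partial_t(r^2J)+\partial_r(r^2bS)=r^2b\,G
\end{cases}
\qquad
\begin{cases}
\partial_rM=4\pi r^2E\\
\partial_r\ln b=H ,
\end{cases}
\end{equation}
where
\[
G=\frac{2p}{r}-\frac{M(\rho-p)+8\pi r^3\rho p}{r(r-2M)},\qquad
H=\frac{2M-4\pi r^3(\rho-p)}{r(r-2M)}.
\]

Groah and Temple~\cite{GT04} proved local existence for~\eqref{eq:EE} in a region $r\ge r_o>0$, for data of arbitrarily large variation. Existence in other symmetry classes or coordinates is obtained in~\cite{BLSS,BL,GL,LR}. All these results rely on compactness. The recent theory in~\cite{LL}, for torus symmetry, includes a stability theorem in the sense of convergence along subsequences. To our knowledge, uniqueness of general $\BV$ solutions was not known in any of these settings.

More is known without gravity. In Minkowski space, large $\BV$ solutions exist globally~\cite{ST}, as in isothermal gas dynamics~\cite{Nishida}, and Colombo and Risebro~\cite{CR} constructed Lipschitz semigroups for these homogeneous systems. For uniqueness and stability of the homogeneous isothermal system in wider classes, see~\cite{CFK,Cheng}. Non local sources are allowed in~\cite{CG}, for small total variation. None of these results covers~\eqref{eq:EE}, where the data are large and both the source and the wave speeds are non local functions of the solution.

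We first regard the metric as a parameter. In mass coordinates, the fluid then solves a balance law with a given coefficient and a given source. Theorem~\ref{thm:stab} shows that all its entropy solutions of bounded variation depend Lipschitz continuously on the datum and on these two parameters. Then we let the parameters depend on the fluid, and obtain well posedness of~\eqref{eq:EE} in Theorem~\ref{thm:EE} and Corollary~\ref{cor:uniq}. An abstract theory of such couplings is in~\cite{CGT}. It requires a Lipschitz constant of the form $e^{Ct}$ with respect to the datum, which we do not have, so we carry out the coupling directly.

The main tool is a wave front tracking algorithm. The fixed grid for rarefactions, the modification of weak shocks and the weighted estimate of front shifts along a path of solutions come from~\cite{BC,CR,Dafermos}. The new ingredient is that reflected waves are released only after a short delay. This removes the infinite cascades of reflections between strong shocks, so that a whole path of approximate solutions is a finite object. The passage to arbitrary entropy solutions adapts the argument of Bressan and De~Lellis~\cite{BDL}.

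Section~\ref{sec:gen} states the results with given parameters and Section~\ref{sec:EE} those on~\eqref{eq:EE}. All proofs are collected in Section~\ref{sec:tech}. The Appendix lists the properties of the shock curves that we use.

\section{Definitions and General Results}\label{sec:gen}

We describe the fluid by its Riemann coordinates $z=(z_1,z_2)\in\R^2$,
\[
z_1=y-w,\qquad z_2=y+w,\qquad\text{where}\quad y=\frac{\sigma}{1+\sigma^2}\ln\rho,\quad w=\artanh v .
\]
A bound on $z$ thus excludes vacuum and the speed of light. We write $\norm{u}_{\BV}=\norm{u}_{\Li}+\tv(u)$. With reference to~\eqref{eq:EJS}, consider
\begin{equation}\label{eq:BL}
\partial_tU(z)+c(t,x)\,\partial_xF(z)=DU(z)\,\gamma(t,x),\qquad
U=\frac1E\begin{bmatrix}1\\ J\end{bmatrix},\quad
F=\frac1E\begin{bmatrix}-J\\ \sigma^2\rho^2\end{bmatrix}.
\end{equation}
The parameters $c$ and $\gamma$ are required to satisfy, for some $K\geq1$:
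\begin{description}
\item[(P1)] $1/K\le c\le K$, and $c$ is Lipschitz continuous in $(t,x)$ with constant $K$.
\item[(P2)] $\gamma$ is measurable, $\R^2$ valued, and $\norm{\gamma(t)}_{\BV}\le K$ for all $t$.
\end{description}

\begin{definition}\label{def:sol}
An \emph{entropy solution} to~\eqref{eq:BL} is a distributional solution $z$, continuous in time with values in $\mathbf{L^1_{loc}}$, such that $\sup_t\norm{z(t)}_{\BV}<+\infty$ and $\mathcal H^1$-almost every jump of $z$ is \emph{compressive}: at fixed $x$, the density is larger after the jump than before it.
\end{definition}

This makes sense because jumps have non zero speed, see Lemma~\ref{lem:curves}. By~\eqref{eq:BL}, entropy solutions are $\mathbf{L^1_{loc}}$-Lipschitz in time, hence locally $\BV$ in $(t,x)$.

\begin{theorem}\label{thm:exist}
Let \textbf{(P1)}--\textbf{(P2)} hold on $[0,T]\times\R$. For every $\bar z\in\BV(\R;\R^2)$, equation~\eqref{eq:BL} has an entropy solution with $z(0)=\bar z$ and
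\[
\norm{z(t)}_{\BV}\le C_\sigma\Big(\norm{\bar z}_{\BV}+t\,\sup_s\norm{\gamma(s)}_{\BV}\Big),
\]
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

\begin{theorem}\label{thm:stab}
For all $K$ and $T$ there exist $L$ and $\Lambda_o$ with the following property. Let $\Lambda\ge\Lambda_o$, $T'\le T$ and $I(t)=\,]x_1+\Lambda t,\,x_2-\Lambda t[$. On the trapezoid $\{t\in[0,T'],\ x\in I(t)\}$, let $z$ and $\tilde z$ be entropy solutions to~\eqref{eq:BL} with parameters $(c,\gamma)$ and $(\tilde c,\tilde\gamma)$ satisfying \textbf{(P1)}--\textbf{(P2)}. If $\norm{z(t)}_{\BV}\le K$ and $\norm{\tilde z(t)}_{\BV}\le K$ for all $t$, then
\[
\norm{(z-\tilde z)(t)}_{\Lo(I(t))}\le L\left(\norm{(z-\tilde z)(0)}_{\Lo(I(0))}+\int_0^t\mathcal D(s)\,ds\right),
\]
where $\mathcal D(s)=\norm{(c-\tilde c)(s)}_{\Li(I(s))}+\norm{(\gamma-\tilde\gamma)(s)}_{\Lo(I(s))}$.
\end{theorem}

\noindent Both theorems are proved in \S~\ref{ss:gen}. Note that $K$ is arbitrary, and that no tame variation or tame oscillation condition is imposed.

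\section{The Coupled Problem}\label{sec:EE}

Fix $r_o>0$ and $M_o<r_o/2$. We supplement~\eqref{eq:EE} with
\begin{equation}\label{eq:bc}
v(t,r_o+)=0,\qquad M(t,r_o)=M_o,\qquad b(t,r_o)=1 .
\end{equation}
Thus no matter crosses the sphere $r=r_o$. The last condition normalizes the time coordinate.

\begin{definition}
An \emph{entropy solution} to~\eqref{eq:EE}--\eqref{eq:bc} on $[0,T]\times\,]r_o,R[$ is a map $z\in\mathbf{C^0}([0,T];\Lo)$ with $\sup_t\norm{z(t)}_{\BV}<+\infty$ such that:
\begin{enumerate}
\item $M$ and $b$ are defined by the last two equations in~\eqref{eq:EE} and by~\eqref{eq:bc}, and $\inf\,(r-2M)>0$;
\item the first two equations in~\eqref{eq:EE} hold in distributions, and $v(t,r_o+)=0$ for a.e.~$t$;
\item at $\mathcal H^1$-almost every jump, the density increases as the fluid crosses it.
\end{enumerate}
An entropy solution on $]r_o,+\infty[$ is one on $]r_o,R[$ for every $R$.
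\end{definition}

\begin{theorem}\label{thm:EE}
Fix $R>r_o$.
\begin{enumerate}
\item Let $z_o\in\mathbf{BV_{loc}}([r_o,+\infty[\,;\R^2)$ be such that the corresponding mass satisfies $2M<r$. Then, for some $T>0$, there is an entropy solution on $[0,T]\times\,]r_o,R[$ with datum $z_o$.
\item For all $K$ and $T$ there exist $L$ and $\Lambda$ with the following property. Let $z,\tilde z$ be entropy solutions on $[0,T]\times\,]r_o,R[$, both having $\BV$ norm at most $K$ at all times and satisfying $r-2M\ge1/K$. Then, with $I_t=\,]r_o,R-\Lambda t[$,
\[
\norm{(z-\tilde z)(t)}_{\Lo(I_t)}+\|(M-\tilde M,\,b-\tilde b)(t)\|_{\Li(I_t)}\le L\,\norm{(z-\tilde z)(0)}_{\Lo(I_0)} .
\]
If both solutions also satisfy $v(t,R-)=0$, one can take $\Lambda=0$.
\end{enumerate}
\end{theorem}

When the total mass is finite, as in~\cite{GT04}, $\ln\rho$ is unbounded on the half line, and only local bounds on the variation are meaningful. They suffice for uniqueness.

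\begin{corollary}\label{cor:uniq}
For a given datum, there is at most one entropy solution to~\eqref{eq:EE}--\eqref{eq:bc} on $[0,T]\times\,]r_o,+\infty[$ such that
\[
\sup|v|<1,\qquad \sup b<+\infty,\qquad \sup_{t,r}\tv\big(z(t);\,]r,r+1[\,\big)<+\infty .
\]
\end{corollary}

\noindent See \S~\ref{ss:EE} for the proofs. The existence statement is essentially that of~\cite{GT04}; we include it to have the entropy condition. The centre $r=0$, vacuum states and nonlinear pressure laws are not covered.

\section{Technical Details}\label{sec:tech}

Throughout, $\{i,j\}=\{1,2\}$ and $e_1,e_2$ is the canonical basis. Constants denoted by $C$ depend only on $\sigma$ and on the bounds $K,T$ in force, and $\eps$ is small in terms of these.

Waves of the first family move to the left, those of the second to the right. The side \emph{ahead} of a $1$-wave is its left, that ahead of a $2$-wave is its right, and the other side is \emph{behind}. We work with the \emph{slowness} $|dt/dx|$. The Appendix defines the characteristic slowness $\ell_i(z)$, the shock slowness $\ell_i(z,a)$ and the functions $\psi$ and $D_i$.

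\subsection{Approximate Fronts}

Set $\eta=\eps^3$ and call \emph{cells} the intervals $[n\eta,(n+1)\eta]$, $n\in\mathbb Z$. Define
\[
\psi_\eps(a)=\psi(a-\eps),\qquad V_i(a)=a\,e_i-\psi_\eps(a)\,e_j .
\]
An \emph{$i$-front} has a \emph{strength} $a\ne0$, and a state $z$ and a \emph{phase} $\varphi\in\R$ behind it. The state and phase ahead are $z-V_i(a)$ and $\varphi-a$. The front \emph{lies in a cell} if its two phases do. It is a \emph{shock} if $a>0$. It is a \emph{rarefaction} if $a<0$, and then we require that it lies in a cell. Its slowness is
\begin{equation}\label{eq:slow}
\ell^\eps_i(z,\varphi,a)=\frac1a\int_{\varphi-a}^{\varphi}\ell_i\big(z+(\eta\lfloor u/\eta\rfloor-\varphi)e_i\big)\,du+\frac1a\,D_i(z,a-\eps).
\end{equation}
For $z$ and $a$ in a bounded set, $\ell_i^\eps$ is uniformly Lipschitz in $z$ and varies by at most $C\eta$ with $\varphi$. It differs from $\ell_i(z,a)$ by at most $C(\eta+\eps a)$ for a shock, and from $\ell_i(z)$ by at most $C\eta$ for a rarefaction. In particular, $1/C\le\ell_i^\eps\le C$.

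Two $i$-fronts are \emph{consecutive} if the state and phase ahead of one, the \emph{rear} front, are those behind the other, the \emph{leading} front. Let $a',a''$ be their strengths, in either order. To \emph{merge} them is to replace them by the $i$-front of strength $a=a'+a''$ that has the same state and phase ahead as the leading one. The strength of the \emph{reflected wave} is
\begin{equation}\label{eq:omega}
\omega=\psi_\eps(a')+\psi_\eps(a'')-\psi_\eps(a).
\end{equation}
Let $\ell',\ell'',\ell$ be the three slownesses, $z^*$ the state behind the merged front, and $m=\max\{|a'|,|a''|\}$.

\begin{lemma}\label{lem:merge}
Let states and strengths vary in a bounded set. There are $C_0$ and $\mu\in\,]0,1[$ such that, for small $\eps$, any two consecutive fronts have the following properties.
\begin{enumerate}
\item If they lie in the same cell, then $\ell'=\ell''$. If they are rarefactions in different cells, the rear one is slower. In all other cases the rear one is faster and $a>0$.
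\item If the rear one is faster, set
\[
\mathsf T=\frac{|a|\,|\ell-\ell''|}{|a'|\,|\ell'-\ell''|},\qquad
\mathsf R=\frac{|\omega|\,(\ell''+\ell_j(z^*))}{|a'|\,|\ell'-\ell''|}.
\]
Then $\mathsf T\le1+C_0|a''|$ and $\mathsf R\le C_0|a''|$. If $m<\eps/2$, then $\mathsf T=1$ and $\mathsf R=0$.
\item There is $\delta_o>0$, independent of $\eps$, such that $\mathsf R\le\mu$ whenever $a''>0$ is the leading front and $|a'|\le\delta_o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let first $m<\eps/2$. Then $\psi_\eps$ and the last term in~\eqref{eq:slow} vanish for all three fronts. Their slownesses are averages, between their phases, of one and the same step function, which strictly decreases from each cell to the next. This gives~1., together with $a\ell=a'\ell'+a''\ell''$ and $\omega=0$.

Let now $m\ge\eps/2$. By~\eqref{eq:lax}, every front satisfies
\[
\ell_i(z)+a_+/C-C\eta\le\ell_i^\eps(z,\varphi,a)\le\ell_i\big(z-V_i(a)\big)-a_+/C+C\eta .
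\]
Comparing both fronts with $\ell_i$ at the middle state, we find that the rear one is faster and $|\ell'-\ell''|\ge m/C$. Moreover $a\geq\eps/2-\eta>0$.

The functions $\psi_\eps$ and $D_i(z,\cdot-\eps)$ are $\mathbf{C^2}$, vanish near $0$ and have second derivative $O(|a|)$. Hence they are additive on $a',a''$ up to $C|a'a''|m$. The integrals in~\eqref{eq:slow} would be exactly additive if the three states behind had the same $j$-th component. With respect to the rear front, this component differs by $\omega$ for the merged front, and by $\psi_\eps$ of the rear strength for the leading front. Therefore
\[
|\omega|+|a\ell-a'\ell'-a''\ell''|\le C\,|a'a''|\,m .
\]
Since $a(\ell-\ell'')=a'(\ell'-\ell'')+(a\ell-a'\ell'-a''\ell'')$, we obtain~2.

Choose $\mu<1$ larger than the supremum of~\eqref{eq:refl} over the bounded set. If $a''\le\mu/C_0$, then~3.\ follows from~2. For $a''\ge\mu/C_0$, as $a'\to0$ and $\eps\to0$, $\mathsf R$ converges uniformly to the left hand side of~\eqref{eq:refl} computed at $(z^*,a'')$.
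\end{proof}

\subsection{Front Tracking with Delayed Reflections}\label{ss:ft}

Let $c$ satisfy \textbf{(P1)}. On each square of the grid $\eps\mathbb Z^2$, let $c^\eps$ be the value of $c$ at the lower left corner. Set $t_k=k\eps$. From now on an $i$-front is also a closed segment in the $(t,x)$ plane, moving in the direction of its family. The \emph{total strength} of some waves is the sum of the absolute values of their strengths.

The \emph{data} at a time $s$ consist of a step function $z(s)$, of step functions $\gamma_k$ for $t_k>s$, and of a finite family of segments in $\{t\le s\}$, each with a family and a strength. We call the latter the fronts of the \emph{past}.

\begin{definition}\label{def:eps}
An \emph{$\eps$-solution} extends the past by finitely many non overlapping fronts in $\{s\le t\le T\}$, in such a way that the functions
\begin{align}
z(t,x)&=z(s,x)+\sum_{s<t_k\le t}\gamma_k(x)+\sum_{]s,t]\times\{x\}}V_i(a),\label{eq:z}\\
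\zeta(t,x)&=z(t,x)+\sum_{]t-\eps,t]\times\{x\}}\psi_\eps(a)\,e_j,\label{eq:zeta}
\end{align}
where the last sums run over the fronts crossing the indicated segments, satisfy for $t>s$:
\begin{enumerate}
\item[(a)] $\zeta$ does not jump across vertical segments, i.e., segments on which $x$ is constant;
\item[(b)] except at finitely many points, an $i$-front has $c^\eps\,|dt/dx|=\ell_i^\eps(z,\zeta_i,a)$, with $z$ and $\zeta$ evaluated behind it, and, if $a<0$, it lies in a cell, its phase being $\zeta_i$.
\end{enumerate}
\end{definition}

Translate by $\eps$ in time a $j$-front of strength $a>\eps$. We call the resulting segment an \emph{$i$-seam}. It is transversal to the $i$-fronts. By~\eqref{eq:zeta}, the phase $\zeta_i$ jumps only across $i$-fronts, $i$-seams and the lines $t=t_k$.

Let $Q$ be an endpoint of some $j$-fronts. Set $\omega=\sum_{\rm in}\psi_\eps(a)-\sum_{\rm out}\psi_\eps(a)$, summing over the $j$-fronts entering and leaving $Q$. If $\omega\ne0$, we call the vertical segment from $Q$ to $Q+(\eps,0)$ a \emph{dormant $i$-wave} of strength $\omega$. It ends on an $i$-seam. By~\eqref{eq:zeta}, condition~(a) says that the vertical jumps of $z$ are exactly those due to dormant waves, the state behind such a wave being the state ahead plus $\omega e_i$.

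By convention, we also write each jump of $\gamma_k$ as a pair of dormant waves, one per family, ending at time $t_k$. We do the same with the part of each jump of $z(s)$ that is not due to waves arriving from the past. Comparing the jumps of $z$ just before and just after a point $Q$, we see that~(a) is equivalent to the balance
\begin{equation}\label{eq:bal}
\sum_{i\text{-fronts leaving }Q}a=\sum_{i\text{-fronts entering }Q}a\;+\sum_{\text{dormant }i\text{-waves ending at }Q}\omega
\end{equation}
for $i=1,2$ and all $Q$ with $t\ge s$.

We say that the data are \emph{$K$-bounded} if:
\begin{description}
\item[(D1)] $\norm{z(s)}_{\BV}\le K$ and $\norm{\gamma_k}_{\BV}\le K\eps$.
\item[(D2)] The fronts of the past have $|dx/dt|\in[1/K,K]$. Their total strength just before any given time is at most $K$. So is that of the dormant waves present just before $s$.
\item[(D3)] The $1$-fronts of the past meeting any given non decreasing polygonal line $x=x(t)$ have total strength at most $K$. The same holds for $2$-fronts and non increasing lines.
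\end{description}

\begin{lemma}\label{lem:ft}
For small $\eps$, $K$-bounded data generate an $\eps$-solution. The data it induces at any later time are $C$-bounded, and all the dormant waves it creates have total strength at most $C$. It is the only $\eps$-solution with these bounds. If the past is empty, then
\begin{equation}\label{eq:tv}
\tv z(t)\le C_\sigma\Big(\tv z(s)+\sum_{s<t_k\le t}\tv\gamma_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1. Uniqueness and construction.} Among the $i$-fronts leaving a point, each rear front is slower than the one it follows. By Lemma~\ref{lem:merge}, they form either a single shock, or a fan of rarefactions separated exactly at the points of $\eta\mathbb Z$. The sum of their strengths is given by~\eqref{eq:bal}. The state and the phase ahead of them are determined by earlier times. This proves uniqueness.

It also prescribes how to continue the solution past a \emph{vertex}. By this we mean a point where a dormant wave ends, or where a front meets another wave, a seam of its own family, a grid line or the line $t=s$. The argument is local: in a trapezoid whose sides move inwards faster than all fronts, the solution depends only on the data over its base.

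\textbf{2. Elementary moves.} List from left to right the waves, fronts or dormant, present just before a given time. The states between them are obtained by adding their jumps to $z(t,-\infty)$. At a time $t_k$, first add $\gamma_k$ to the states and insert the dormant waves that represent its jumps; at time $s$, insert those representing the remaining jumps of $z(s)$. Then apply the following moves to the waves at each vertex $Q$.
\begin{description}
\item[(Wake)] This move comes first. It is applied to the family $i$ if $Q$ is on an $i$-seam, on a line $t=t_k$ or on $t=s$. Each dormant $i$-wave of strength $\omega$ ending at $Q$ is replaced by an $i$-front of strength $\omega$ with, behind it, a new dormant $j$-wave of strength $-\psi_\eps(\omega)$. The $i$-fronts at $Q$ then receive new phases, obtained by adding their strengths successively to the value of $\zeta_i$ ahead of the outgoing fronts. Rarefactions are split at the points of $\eta\mathbb Z$.
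\item[(Cross)] A front is exchanged with the wave immediately ahead of it, provided the latter is not a front of the same family. Strengths and phases are kept.
\item[(Merge)] Two adjacent $i$-fronts are merged if the rear one is not slower. A new dormant $j$-wave of strength~\eqref{eq:omega} is placed behind the result.
\item[(Sum)] When no other move is possible, the new dormant waves of each family are replaced by their sum.
\end{description}
Waves of zero strength are dropped. No move changes the states outside the waves involved. If (Wake) does not apply to the family $i$, the phases already have the form it prescribes. Thus adjacent $i$-fronts at $Q$ are always consecutive.

The procedure ends, since (Merge) lowers the number of fronts and no pair is exchanged twice. The final list consists of $1$-fronts, then dormant waves, then $2$-fronts. Its fronts satisfy~\eqref{eq:bal} and none can be merged, so they are those found in Step~1. The new dormant strengths add up to $\sum_{\rm in}\psi_\eps-\sum_{\rm out}\psi_\eps$. Hence the moves produce exactly the outgoing waves.

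\textbf{3. Bounds.} By Lemma~\ref{lem:curves}, $\psi_\eps$ is convex and $0\le\psi_\eps'\le\mu_o<1$, with $\mu_o=(1-\sigma)^2/(1+\sigma)^2$. Fix $1<k_2<k_1<1/\mu_o$ and consider the following variant of the functional in~\cite{Nishida,ST}:
\[
\Upsilon=\sum_{\rm fronts}\big(|a|-k_1\psi_\eps(a)\big)+k_2\sum_{\rm dormant}|\omega| .
\]
It is equivalent to the total strength of the list, with constants depending only on $\sigma$.
\begin{itemize}
\item Waking a wave lowers $\Upsilon$ by at least $(k_2-1)|\omega|$.
\item Merging two shocks gives $\omega\le0$ and lowers $\Upsilon$ by $(k_1-k_2)|\omega|$.
\item Merging a shock and a rarefaction \emph{cancels} the strength $d=\min\{|a'|,|a''|\}$. Here $0\le\omega\le\mu_od$, and $\Upsilon$ is lowered by at least $2(1-k_1\mu_o)d$.
\end{itemize}
The other moves do not increase $\Upsilon$, and inserting $\gamma_k$ raises it by at most $C_\sigma\tv\gamma_k$. This proves~\eqref{eq:tv}. It also bounds the states and strengths in all lists, as was needed to use Lemma~\ref{lem:merge}.

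Define the \emph{size} of a move as follows: the total strength woken for (Wake), zero for (Cross), $|\omega|$ plus the cancelled strength for (Merge), and the total strength summed for (Sum). The estimates above show that
\begin{equation}\label{eq:size}
\text{the sizes of all moves add up to at most }C .
\end{equation}

To check \textbf{(D3)}, take a non increasing polygonal line. The $2$-fronts reach it from the left and leave it to the right. The total strength of the $2$-fronts on its left grows only through (Wake). So by~\eqref{eq:size} the fronts that reach it have bounded total strength, and by~\eqref{eq:bal} so do those that leave it. The case of $1$-fronts is symmetric.

\textbf{4. Finiteness.} Proceed by induction on strips of duration $\eps$. The seams and the ends of dormant waves in a strip are determined by earlier fronts, so they are finitely many. The number of fronts grows only in (Wake): a woken wave gives at most $C/\eta$ fronts, and an existing rarefaction may split in two. A chain of $i$-fronts meets each $i$-seam and each line $t=t_k$ at most once. Hence the number of splittings is bounded, and then so are those of mergings and of new dormant waves. Finally, a chain of $i$-fronts meets at most once each chain of $j$-fronts, each dormant wave and each grid line. Thus the number of vertices is bounded in terms of $\eps$, $K$, $T$ and of the number of jumps and segments in the data.
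\end{proof}

\subsection{The Lipschitz Estimate}

\begin{proposition}\label{prop:lip}
There exist $L$ and $\Lambda_o$, depending only on $\sigma,K,T$, with the following property. Let $z,\tilde z$ be $\eps$-solutions with the same $c^\eps$ and with $K$-bounded data at time $s$. Let $\Lambda\ge\Lambda_o$ and $I(t)=\,]x_1+\Lambda(t-s),\,x_2-\Lambda(t-s)[$. Then, for small $\eps$,
\[
\norm{(z-\tilde z)(t)}_{\Lo(I(t))}\le L\Big(\norm{(z-\tilde z)(s)}_{\Lo(I(s))}+\sum_{s<t_k\le t}\norm{\gamma_k-\tilde\gamma_k}_{\Lo(I(s))}+\eps\Big).
\]
\end{proposition}

\begin{proof}
\textbf{1. A path of solutions.} For $\theta\in[x_1,x_2]$, take the data of $z$ on $x<\theta$ and those of $\tilde z$ on $x>\theta$, cutting the fronts of both pasts at $x=\theta$. The cut creates dormant waves on $x=\theta$, whose total strength is controlled by \textbf{(D3)}. So these data are $C$-bounded. Call $z^\theta$ their $\eps$-solution, continued slightly beyond $T$. Let $\Lambda_o$ exceed the speed of all fronts. In the trapezoid, $z^{x_1}=\tilde z$ and $z^{x_2}=z$.

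The number of vertices of $z^\theta$ is bounded uniformly in $\theta$. Each step of the construction selects the earliest among finitely many intersections of lines. By induction on these steps, $[x_1,x_2]$ is the union of a finite set and of finitely many open intervals of the following kind. On each interval, the incidences among waves, seams and grid lines are fixed, all states, phases and slopes are constant, and the vertices are affine functions of $\theta$.

\textbf{2. The path is continuous in $\Lo$.} Let $\theta$ tend to an endpoint $\theta_o$ of such an interval. The fronts converge, and we discard those that shrink to a point. For each $t$, the functions~\eqref{eq:z}--\eqref{eq:zeta} converge in $\Lo$ to those defined by the limit fronts and by the data at $\theta_o$. Condition~(a) passes to the limit, since fronts and seams keep their slopes.

Suppose that several fronts overlap in the limit. Away from finitely many points, they are limits of consecutive fronts with the same slowness. By Lemma~\ref{lem:merge} they all lie in one cell. So they can be replaced by their sum, which either vanishes or lies in that cell and has the same slowness. The limit is then an $\eps$-solution. By uniqueness it equals $z^{\theta_o}$.

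It remains to bound the $\Lo$ speed of $\theta\mapsto z^\theta(t)$ within the open intervals. Fix such a $\theta$.

\textbf{3. The functional.} Let $(\dot t,\dot x)$ be the derivative of a vertex with respect to $\theta$, and set $\xi=\dot x/c^\eps$. On vertical grid lines $\dot x=0$, so the jumps of $c^\eps$ in $x$ play no role. An $i$-front through the vertex, with slowness $\ell$, has \emph{time shift}
\[
\tau=\dot t-(-1)^i\,\xi\,\ell .
\]
For a front of $z^\theta$, both endpoints give the same $\tau$. We use the same formula for the fronts in the intermediate lists at a vertex. The two endpoints of a dormant wave have the same $(\dot t,\dot x)$. Set
\[
q=|a|\,|\tau|\,e^{-\kappa_oa_+}\ \text{ for a front},\qquad
q=|\omega|\,\big(|\dot t|+|\xi|\,\ell_i(z)\big)\ \text{ for a dormant $i$-wave},
\]
where $z$ is the current state behind the wave, and $\xi$ is computed with the current $c^\eps$.

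For a wave $\alpha$ in a list, let $N_\alpha\le C$ be the total strength of the $1$-fronts on its right and of the $2$-fronts on its left.

For an $i$-front $\alpha$, let $n_\alpha$ be the largest number of vertices on $i$-seams along a forward chain of $i$-fronts starting with $\alpha$, its initial point excluded. Seams are translates of fronts stronger than $\eps$. Hence \textbf{(D3)}, which holds for the whole solution, gives $n_\alpha\le\bar n-1$ for some $\bar n\le C/\eps$. For dormant waves set $n_\alpha=\bar n$. In the intermediate lists at $Q$, after (Wake), all $i$-fronts get the largest $n_\alpha$ of the outgoing $i$-fronts, or $0$ if there are none. If $Q$ is on an $i$-seam, this lowers $n_\alpha$ by at least $1$.

Define
\[
\Phi=\sum_\alpha q_\alpha\,\exp\big(\kappa N_\alpha+\eps^2n_\alpha\big).
\]
We choose $\kappa_o$ first, then $\kappa$, then $\eps$. In particular, $e^{\eps^2\bar n}\le2$. We claim that a move of size $d$ multiplies $\Phi$ by at most $e^{Cd}$, apart from two effects described in Step~7.

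\textbf{4. (Cross).} After the move, both waves have the same value $N$ of $N_\alpha$. Suppose they are fronts $\alpha,\beta$. Then $|\xi|\le C(|\tau_\alpha|+|\tau_\beta|)$, and the slowness of each changes by at most $C$ times the strength of the other. So each $q$ grows by at most
\[
C_1\big(|a_\beta|\,q_\alpha+|a_\alpha|\,q_\beta\big),
\]
where $C_1$ denotes constants that depend on $\kappa_o$ but not on $\kappa$. Before the move, $N_\alpha=N+|a_\beta|$ and $N_\beta=N+|a_\alpha|$.

Suppose instead that $\beta$ is dormant. It has the same $\xi$ as the vertex. Each $q$ grows by at most $C|a_\alpha||\omega_\beta||\xi|\le C_1|a_\alpha|q_\beta$. Before the move, $N_\alpha=N$ and $N_\beta=N+|a_\alpha|$. In both cases $\Phi$ does not increase if $\kappa\ge4C_1$.

\textbf{5. (Merge).} The rear front and the two new waves have the same value $N$ of $N_\alpha$. For the leading front this value is larger by the absolute strength of the rear one. For all other waves $N_\alpha$ does not increase.

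If the two fronts lie in one cell, then $\omega=0$ and all time shifts coincide. Hence $q\le e^{\kappa_od}(q'+q'')$, where $d$ is the cancelled strength.

Otherwise $\ell'\ne\ell''$, and $(\dot t,\xi)$ is the sum of a vector with $\tau''=0$ and of one with $\tau'=0$. The new $q$'s are seminorms in $(\dot t,\xi)$. So it suffices to treat the case $\tau''=0$, with $a''$ either the rear or the leading front. In this case
\[
|\dot t|=|\xi|\,\ell'',\qquad|\tau'|=|\xi|\,|\ell'-\ell''|,\qquad|\tau|=|\xi|\,|\ell-\ell''| .
\]
The new waves contribute to $\Phi$ at most $\Theta\,q'\exp(\kappa N+\eps^2n')$, where
\[
\Theta=\mathsf T\,e^{-\kappa_o(a_+-a'_+)}+\mathsf R\,e^{\kappa_oa'_++\eps^2\bar n}\le1+C_1|a''|
\]
by Lemma~\ref{lem:merge}. Fix $\mu'\in\,]\mu,1[$ and choose $\kappa_o$ so that
\begin{equation}\label{eq:ko}
(1+C_0u)\,e^{-\kappa_ou/2}+\min\{2C_0u,\mu'\}\le1\qquad\text{for all }u\ge0 .
\end{equation}
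This is possible: for large $\kappa_o$, the function $1-e^{(C_0-\kappa_o/2)u}$ is concave, increasing, and exceeds $\mu'$ at $u=\mu'/(2C_0)$. Next choose $\delta\in\,]0,\delta_o]$ such that $e^{\kappa_o\delta+\eps^2\bar n}\le\min\{2,\mu'/\mu\}$ for small $\eps$. There are four cases.
\begin{itemize}
\item $a''$ is the rear front. Then $N'=N+|a''|$, which compensates $\Theta$ if $\kappa\ge C_1$.
\item $a''<0$ is the leading front. Since $a>0$, the cancelled strength is $|a''|$. So $\Theta\le e^{Cd}$.
\item $a''>0$ is the leading front and $a'\ge\delta$. As $\psi'$ is strictly increasing on $[0,+\infty[$, for $\eps\le\delta/2$ we have
\[
|\omega|=\int_0^{a''}\big(\psi_\eps'(a'+u)-\psi_\eps'(u)\big)\,du\ge a''/C .
\]
Again $\Theta\le e^{Cd}$.
\item $a''>0$ is the leading front and $a'<\delta$. If $m<\eps/2$, then $\mathsf T=1$, $\mathsf R=0$ and $\Theta\le1$. Otherwise $a_+-a'_+\ge a''/2$ and $\mathsf R\le\min\{C_0a'',\mu\}$. Then $\Theta\le1$ by~\eqref{eq:ko}.
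\end{itemize}

\textbf{6. (Sum).} All dormant waves at $Q$ have the same $\xi$ and $N_\alpha$, and the new ones have the same $\dot t$. Move a new wave of strength $\omega$ past another dormant wave $\beta$, or add it to an adjacent new one $\beta$. The sum of their $q$'s grows by at most $C|\omega||\omega_\beta||\xi|\le C|\omega|q_\beta$. So $\Phi$ is multiplied by at most $e^{Cd}$.

\textbf{7. (Wake) and the times $t_k$.} In (Wake), every $N_\alpha$ grows by at most $d$, plus $\eta$ for the pieces of a rarefaction that is split.

The fronts born from a dormant $i$-wave have slowness $\ell_i(z)+O(|\omega|+\eta)$. The accompanying dormant wave has strength $O(\omega^2)$. So their $q$'s add up to at most $1+C|\omega|+C\eta$ times that of the woken wave. The term $C\eta$ concerns only the fronts. It is compensated by the decrease of $n_\alpha$, since $\eta=\eps^3\ll\eps^2$.

For an $i$-front already present, the new phases change the slowness by at most $C\eta$. Its $q$, summed over its pieces, grows by at most $C\eta|a||\xi|$.

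If $t=t_k$, then $\dot t=0$ and $|a||\xi|\le Cq$. Adding $\gamma_k$ and changing $c^\eps$ multiply each term of $\Phi$ by at most $1+C\eps$. Among the inserted waves, only those at $x=\theta$ have $q\ne0$. The first additional effect is therefore that, at each $t_k$,
\begin{equation}\label{eq:kick}
\Phi\ \text{ is replaced by at most }\ e^{C\eps}\Phi+C\,|\gamma_k-\tilde\gamma_k|(\theta).
\end{equation}

Otherwise $Q$ lies on an $i$-seam. The seam has the time shift $\tau_*$ of the front from which it is translated. That front belongs to the past, and then $\tau_*=0$, or it contributed to $\Phi$ earlier and is stronger than $\eps$. In both cases $|\tau_*|\le C\Phi^*/\eps$, where $\Phi^*<+\infty$ is the supremum of $\Phi$ from just after $s$ to just after $t$. By transversality, $|\xi|\le C(|\tau|+|\tau_*|)$. So $q$ grows by at most
\[
C\eta\,q+C\eta\,|a|\,\Phi^*/\eps .
\]
The first term and the factor $e^{\kappa\eta}$ are compensated by the decrease of $n_\alpha$. To add up the second terms, consider $\sum_{\rm fronts}|a_\alpha|\,n_\alpha$. It decreases by at least $|a|$ for each front just considered, and it increases only through waking, in total by at most $C\bar n$. Hence these strengths $|a|$ add up to at most $C/\eps$. The second additional effect is thus a total increase of $\Phi$ by at most $C\eta\,\eps^{-2}\Phi^*=C\eps\,\Phi^*$.

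\textbf{8. Conclusion.} Just after time $s$, only the waves issuing from or lying on $x=\theta$ have $q\ne0$. By \textbf{(D2)}, their $\dot t$ and $\xi$ are bounded. Hence
\[
\Phi(s+)\le C\big(|z-\tilde z|(s,\theta)+g(\theta)\big),
\]
where $g(\theta)$ is the total strength of the fronts of the two pasts that cross $[s-\eps,s]\times\{\theta\}$. Again by \textbf{(D2)}, $\int g\,d\theta\le C\eps$. From~\eqref{eq:size}, \eqref{eq:kick} and Step~7,
\[
\Phi^*\le C\Big(|z-\tilde z|(s,\theta)+g(\theta)+\sum_{s<t_k\le t}|\gamma_k-\tilde\gamma_k|(\theta)\Big)+C\eps\,\Phi^* .
\]
For small $\eps$ the last term is absorbed on the left. The $\Lo$ speed of $\theta\mapsto z^\theta(t)$ is at most the sum of the jumps times their shifts in $x$, hence at most $C\Phi^*$. We integrate over $[x_1,x_2]$, using Step~2.
\end{proof}

\subsection{Proofs for Section~\ref{sec:gen}}\label{ss:gen}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
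Let $1/\eps$ be an integer. Let $\Pi_\eps$ average a function over each interval of the grid $\eps\mathbb Z$ in $[-1/\eps,1/\eps]$, and extend the result by constants. For $s\in[0,T]$ and $\bar z\in\BV$, let $z^\eps$ be the $\eps$-solution with empty past and
\[
z^\eps(s)=\Pi_\eps\bar z,\qquad\gamma_k=\Pi_\eps\int_{t_{k-1}}^{t_k}\gamma\,dt .
\]
The $z^\eps(t)$ are bounded in $\BV$. On bounded intervals, $\norm{z^\eps(t)-z^\eps(t')}_{\Lo}=O(|t-t'|+\eps)$. Fix once and for all a free ultrafilter on the values of $\eps$. By Helly's theorem, $z^\eps(t)$ converges along it in $\mathbf{L^1_{loc}}$, uniformly in $t$. Call the limit $P(t,s)\bar z$. By~\eqref{eq:tv},
\begin{equation}\label{eq:tvP}
\tv\big(P(t,s)\bar z\big)\le C_\sigma\Big(\tv\bar z+(t-s)\sup_{t'}\tv\gamma(t')\Big).
\end{equation}
Since $z^\eps(t,-\infty)$ changes only through the $\gamma_k$, the $\BV$ bound in the statement follows.

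Consider the measure $\partial_tU(z^\eps)+c\,\partial_xF(z^\eps)$. On a front it has density $O(\eps|a|)$ per unit time, by Lemma~\ref{lem:curves} and the remarks after~\eqref{eq:slow}. On a dormant wave it has density $O(|\omega|)$, for a time $\eps$. By Lemma~\ref{lem:ft}, these two parts have total mass $O(\eps)$. On $t=t_k$ its density is $DU(z^\eps)\gamma_k+O(\eps^2)$. Hence the limit solves~\eqref{eq:BL}.

The same computation for the entropy pair of Lemma~\ref{lem:curves} gives $\partial_t\mathcal N+c\,\partial_x\mathcal F\ge-C$ in the limit. So the jump part of this measure is non negative, and almost all jumps are compressive.
\end{proof}

Proposition~\ref{prop:lip} gives, for data in a bounded subset of $\BV$,
\begin{equation}\label{eq:lipP}
\norm{P(t,s)\bar z-P(t,s)\bar z'}_{\Lo(I(t))}\le L\,\norm{\bar z-\bar z'}_{\Lo(I(s))}.
\end{equation}
Apply the same proposition at a time $s'\in[s,t]$, to $z^\eps$ and to the $\eps$-solution started at $s'$ from $\Pi_\eps P(s',s)\bar z$ with empty past. In the limit, we find that $P$ is a process:
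\begin{equation}\label{eq:proc}
P(t,s)=P(t,s')\circ P(s',s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Extend $c$ to $[0,T]\times\R$ keeping \textbf{(P1)}, and extend $\gamma$, $z$, $\tilde z$ by $0$. Let $P$ be the process for $(c,\gamma)$. All functions below have $\BV$ norm at most $C$. Take $\Lambda_o$ larger than the corresponding wave speeds and than the corresponding constant in Proposition~\ref{prop:lip}. We claim that, for a.e.~$s$,
\begin{equation}\label{eq:tan}
\limsup_{h\to0+}\frac1h\norm{\tilde z(s+h)-P(s+h,s)\tilde z(s)}_{\Lo(I(s+h))}\le C\,\mathcal D(s).
\end{equation}
Assume this. As in~\cite[Theorem~2.9]{Bressan}, \eqref{eq:lipP} and~\eqref{eq:proc} show that $s\mapsto P(t,s)\tilde z(s)$ is Lipschitz in $\Lo(I(t))$, with speed at most $LC\,\mathcal D(s)$ for a.e.~$s$. Thus
\[
\norm{\tilde z(t)-P(t,0)\tilde z(0)}_{\Lo(I(t))}\le C\int_0^t\mathcal D(s)\,ds .
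\]
The same argument applied to $z$ gives $z(t)=P(t,0)z(0)$ on $I(t)$. The theorem then follows from~\eqref{eq:lipP}. It remains to prove~\eqref{eq:tan}.

\textbf{1. Choice of $s$.} Outside an $\mathcal H^1$-null set, every point is a point of approximate continuity or of approximate jump of the $\BV$ function $\tilde z$, see~\cite[Theorem~3.78]{AFP}. Such a null set projects onto a null set of times. So, for a.e.~$s$ and every $x\in I(s)$, the blow up of $\tilde z$ at $(s,x)$ is a constant or a single compressive shock for the coefficient $\tilde c(s,x)$. The rescaled functions are uniformly $\mathbf{L^1_{loc}}$-Lipschitz in time. Hence they converge at each fixed time, and the two states are $\tilde z(s,x\pm)$. We also require $s$ to be a Lebesgue point of $\mathcal D$ and of the measurable function $\mathcal V(t)=\tv(\tilde z(t);I(t))$.

Set $u(t)=P(t,s)\tilde z(s)$. Given $\delta>0$, divide $I(s)$ by finitely many points $y_k$ into open intervals $I_k$ of length at most $\delta$, with $\tv(\tilde z(s);I_k)\le\delta$. Let $B_k(t)=\{x:|x-y_k|<\Lambda(t-s)\}$, and let $I_k(t)$ be $I_k$ shortened by $\Lambda(t-s)$ at both ends. For $t$ near $s$, these disjoint intervals cover $I(t)$ up to finitely many points.

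\textbf{2. The intervals $B_k$.} Suppose that $\tilde z(s)$ has at $y_k$ an $i$-shock of strength $a$. Take a single $i$-front with the same strength and the same state behind, passing through $(s,y_k)$ and prolonged back to time $s-2\eps$. Let it move according to~(b). It is an $\eps$-solution with no source, since no dormant wave is present after time $s-\eps$.

Compare it, by Proposition~\ref{prop:lip}, with the approximations of $u$, on the base $|x-y_k|<2\Lambda h$. Letting $\eps\to0$, we find that $u(s+h)$ is within $o(h)$, in $\Lo(B_k(s+h))$, of this shock moving with the coefficient $c(s,y_k)$. The same holds for $\tilde z(s+h)$ with the coefficient $\tilde c(s,y_k)$. If there is no jump at $y_k$, use a constant instead. Summing over $k$,
\[
\sum_k\norm{(u-\tilde z)(s+h)}_{\Lo(B_k(s+h))}\le C\,h\,\mathcal D(s)+o(h).
\]

\textbf{3. Oscillation on $I_k(t)$.} Fix a point of $I_k$, and let $\bar z_k$ and $c_k$ be the values there of $\tilde z(s)$ and $c(s)$. By~\eqref{eq:lipP}, $u(t)$ does not change on $I_k(t)$ if $\tilde z(s)$ is continued by constants outside $I_k$. So~\eqref{eq:tvP} and the continuity in time give $|u(t)-\bar z_k|\le C\delta$ on $I_k(t)$, for $t$ near $s$.

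By lower semicontinuity of the variation, applied to $\tilde z$ and to its blow ups,
\begin{align*}
\liminf_{t\to s+}\tv(\tilde z(t);I_k(t))&\ge\tv(\tilde z(s);I_k),\\
\liminf_{t\to s+}\tv(\tilde z(t);B_k(t))&\ge|\tilde z(s,y_k+)-\tilde z(s,y_k-)| .
\end{align*}
The right hand sides add up to $\mathcal V(s)$. Moreover, $\mathcal V(t)\to\mathcal V(s)$ along a set $\mathcal G$ of times having density $1$ at $s$. Hence $\tv(\tilde z(t);I_k(t))\to\tv(\tilde z(s);I_k)$ along $\mathcal G$. It follows that also $|\tilde z(t)-\bar z_k|\le C\delta$ on $I_k(t)$, for $t\in\mathcal G$ near $s$.

\textbf{4. The intervals $I_k$.} Let $A_k=c_k\,DF(\bar z_k)\,DU(\bar z_k)^{-1}$ and $f_k=A_kU-c_kF$, so that $Df_k(\bar z_k)=0$. The function $W=U(u)-U(\tilde z)$ vanishes at time $s$ and solves
\begin{align*}
\partial_tW+A_k\partial_xW={}&\partial_xf_k(u)-\partial_xf_k(\tilde z)-(c-c_k)\,\partial_xF(u)+(\tilde c-c_k)\,\partial_xF(\tilde z)\\
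&+DU(u)\gamma-DU(\tilde z)\tilde\gamma .
\end{align*}
At time $t$, the right hand side is a measure in $x$. Its masses on the $I_k(t)$ have a bounded sum. By Step~3, for $t\in\mathcal G$ this sum is at most $C(\delta+\mathcal D(t))+o(1)$ as $t\to s$. Diagonalize $A_k$ and integrate along its characteristics, which are slower than $\Lambda$. We obtain
\[
\sum_k\norm{W(s+h)}_{\Lo(I_k(s+h))}\le C\,h\,\big(\delta+\mathcal D(s)\big)+o(h).
\]
Since $\delta$ is arbitrary, this and Step~2 prove~\eqref{eq:tan}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:EE}}\label{ss:EE}

Constants may now depend also on $r_o$, $M_o$ and $R$. For an entropy solution, \eqref{eq:EE}--\eqref{eq:bc} give
\[
dM=4\pi r^2\,(E\,dr-bJ\,dt).
\]
So $x=M-M_o$ is a bi-Lipschitz change of the space variable. A balance law prescribes the differential of a $1$-form, so it is preserved by such changes, see also~\cite{Wagner}. With $c=4\pi r^2b$,
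\[
\partial_t(r^2f_0)+\partial_r(r^2b\,f_1)=r^2f_2
\qquad\text{becomes}\qquad
\partial_t\frac{f_0}E+\partial_x\Big(c\,\Big(f_1-\frac{f_0J}E\Big)\Big)=\frac{f_2}E .
\]
Take $(f_0,f_1,f_2)=(1,0,0)$ and $(J,S,bG)$, and note that $ES-J^2=\sigma^2\rho^2$. Then $Z(t,x)=z(t,r)$ is an entropy solution to~\eqref{eq:BL}, with
\begin{equation}\label{eq:par}
\begin{aligned}
r&=\Big(r_o^3+\frac3{4\pi}\int_0^x\frac{dx'}E\Big)^{1/3},&\qquad
b&=\exp\int_0^x\frac{H}{4\pi r^2E}\,dx',\\
c&=4\pi r^2b,&
\gamma&=\frac bE\,DU^{-1}\Big(G\,e_2-\Big(\frac2r+H\Big)F\Big),
\end{aligned}
\end{equation}
and $M=M_o+x$. The two notions of compressive jump agree, by the sign of~\eqref{eq:lambda}.

Conversely, let $Z$ solve~\eqref{eq:BL} with the parameters~\eqref{eq:par} and $v(t,0+)=0$. The first equation gives $\partial_tr=bJ/E$. So the change of variables can be inverted, and we recover~\eqref{eq:EE}--\eqref{eq:bc}.

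Let $Z,\tilde Z$ vary among the functions on a bounded interval $]0,X[$ that are bounded in $\BV$ and have $r-2M$ bounded away from $0$. Then~\eqref{eq:par} gives uniform bounds for $c$, $1/c$, $\partial_xc$ and $\norm{\gamma}_{\BV}$. It also gives
\begin{equation}\label{eq:parlip}
\norm{r-\tilde r}_{\Li(]0,X[)}+\norm{c-\tilde c}_{\Li(]0,X[)}+\norm{\gamma-\tilde\gamma}_{\Lo(]0,X[)}\le C\,\|Z-\tilde Z\|_{\Lo(]0,X[)} .
\end{equation}
In particular, \textbf{(P1)}--\textbf{(P2)} hold as soon as $Z$ is $\Lo$-Lipschitz in time.

Finally, \eqref{eq:BL} is invariant under the reflection $x\to-x$, $v\to-v$, which exchanges the two components of $Z$ and those of $\gamma$. The flux $F$ of a reflected function is continuous at $x=0$ exactly when $v(t,0+)=0$. So solutions with this boundary condition correspond to symmetric solutions across $x=0$.

\begin{proof}[Proof of Theorem~\ref{thm:EE}]
\textbf{1. Existence.} Let $]0,X[$ correspond to $]r_o,R+1[$ at time $0$, and let $Z_o$ be the datum in the variable $x$. Consider the maps $Z\colon[0,T]\to\Lo(]0,X[)$ with $Z(0)=Z_o$, $\norm{Z(t)}_{\BV}\le K_1$ and Lipschitz constant $K_2$. They form a complete metric space $\mathcal X$ for the uniform distance. For small $T\leq1$, all of them keep $r-2M$ above half of its initial minimum.

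Given $Z\in\mathcal X$, define $(c,\gamma)$ by~\eqref{eq:par}. For $x>X$ continue $c$ and $Z_o$ by their values at $X$, and $\gamma$ by $0$. Reflect all three to $x<0$. Let $\mathcal TZ$ be the restriction to $]0,X[$ of the solution given by Theorem~\ref{thm:exist}. By Theorem~\ref{thm:stab} this solution is unique, hence symmetric.

Choose $K_1$ large in terms of $\norm{Z_o}_{\BV}$. Then $\norm{\mathcal TZ(t)}_{\BV}\le K_1$ for small $T$. By~\eqref{eq:BL}, the Lipschitz constant of $\mathcal TZ$ has a bound that does not involve $K_2$, and we take this bound as $K_2$. By Theorem~\ref{thm:stab} and~\eqref{eq:parlip}, $\mathcal T\colon\mathcal X\to\mathcal X$ has Lipschitz constant $CT$. For small $T$ it has a fixed point. The corresponding solution to~\eqref{eq:EE}--\eqref{eq:bc} is defined on $]r_o,R[$, after reducing $T$ if necessary.

\textbf{2. Stability.} Set $\Delta=\norm{(z-\tilde z)(0)}_{\Lo(I_0)}$. For increasing, uniformly bi-Lipschitz maps $\chi$ and $\tilde\chi$,
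\begin{equation}\label{eq:comp}
\norm{f\circ\chi-f\circ\tilde\chi}_{\Lo}\le C\,\tv(f)\,\norm{\chi-\tilde\chi}_{\Li}.
\end{equation}
Indeed, a given point lies between $\chi(x)$ and $\tilde\chi(x)$ only for $x$ in a set of measure at most $C\norm{\chi-\tilde\chi}_{\Li}$.

At time $0$ we have $|M-\tilde M|\le C\Delta$. Let $X=\min\{M(0,R),\tilde M(0,R)\}-M_o$. By~\eqref{eq:comp}, $\|(Z-\tilde Z)(0)\|_{\Lo(]0,X[)}\le C\Delta$. For large $\Lambda_1$, both reflected solutions are defined for $|x|<X-\Lambda_1t$ and Theorem~\ref{thm:stab} applies there. Together with~\eqref{eq:parlip} and Gronwall's lemma, it gives
\[
\|(Z-\tilde Z)(t)\|_{\Lo(]0,X-\Lambda_1t[)}+\norm{(r-\tilde r)(t)}_{\Li(]0,X-\Lambda_1t[)}\le C\Delta .
\]
For a suitable $\Lambda$, both images of $]0,X-\Lambda_1t[$ contain $]r_o,R-\Lambda t-C\Delta[$. On this interval, \eqref{eq:comp} gives $\norm{(z-\tilde z)(t)}_{\Lo}\le C\Delta$. The rest of $I_t$ has length at most $C\Delta$. The estimates on $M$ and $b$ follow by integrating their equations in~\eqref{eq:EE}.

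If $v(t,R-)=0$, then $M(t,R)-M_o$ is constant in time, and its values for the two solutions differ by at most $C\Delta$. For each solution, divide $x$ and $c$ by this constant and reflect at both ends. We obtain two $2$-periodic solutions on $\R$, for which~\eqref{eq:parlip} holds with an additional term $C\Delta$. The previous argument, on a trapezoid that contains a period up to time $T$, gives the estimate with $\Lambda=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
Suppose that two such solutions agree on $]r_o,R[$ at a time $s<T$. We claim that they agree on $]r_o,R-\Lambda_*(t-s)[$ for small $t-s>0$, with $\Lambda_*$ independent of $s$ and $R$.

Let $X=M(s,R)-M_o$ and $\bar\rho=\rho(s,R-)$. Replacing $\rho$ by $\rho/\bar\rho$ translates $z$ and preserves~\eqref{eq:BL}, with $c$ replaced by $\bar\rho c$. Do so, and set
\[
t=s+\delta t',\qquad x=X+\delta\,\bar\rho\,c(s,X)\,x' .
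\]
The parameters become $c/c(s,X)$ and $\delta\gamma$. Take $\delta$ small. By our assumptions and the continuity in time, both solutions then satisfy the bounds in Theorem~\ref{thm:stab} for $t'\in[0,1]$ and $|x'|<1$, with a constant $K$ independent of $s$ and $R$. Let $\Lambda_o$ be the corresponding speed and $I(t')=\,]-1+\Lambda_ot',-\Lambda_ot'[$.

By Theorem~\ref{thm:EE}, for small $t'$ the solutions agree to the left of $x'=-1/2$. So~\eqref{eq:parlip} bounds $\mathcal D(t')$ by a multiple of $\|(Z-\tilde Z)(t')\|_{\Lo(I(t'))}$. Theorem~\ref{thm:stab} and Gronwall's lemma show that, for small $t-s$, they agree for
\[
x<X-4\pi R^2\,b(s,R)\,\bar\rho\,\Lambda_o\,(t-s).
\]
Now $|\partial_tr|\le\sup b$ and $\partial_xr=1/(4\pi r^2E)$. Near $(s,X)$, the ratio $\bar\rho/E$ is bounded independently of $s$ and $R$. This proves the claim.

By the claim and the continuity in time, two solutions with the same datum agree on $]r_o,R-\Lambda_*t[$ for all $t\in[0,T]$. We let $R\to+\infty$.
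\end{proof}

\appendix
\section{Appendix: Shock Curves}

We collect the properties of~\eqref{eq:BL}, for $c=1$ and $\gamma=0$, that are used above. For the underlying Riemann problem see~\cite{ST}. Set
\begin{equation}\label{eq:lambda}
\lambda(z,\beta)=\rho\,\frac{\beta-\sigma^2v}{1+v\beta}.
\end{equation}
Then $\partial_\beta\lambda>0$, and $\lambda$ has the sign of $\beta$ for $\sigma^2\le|\beta|\le1$. Define $\lambda_i(z)=\lambda(z,(-1)^i\sigma)$ and $\ell_i(z)=1/|\lambda_i(z)|$.

\begin{lemma}\label{lem:curves}
The map $U$ is a diffeomorphism onto its image, $DF\,e_i=\lambda_i\,DU\,e_i$ and $\partial_{z_i}\ell_i<0$. Moreover:
\begin{enumerate}
\item There are smooth functions $\beta,\psi$ on $[0,+\infty[$ with
\[
\beta(0)=\sigma,\quad\beta'<0,\quad\beta>\sigma^2,\qquad\psi(0)=0,\quad\psi'=\Big(\frac{\sigma-\beta}{\sigma+\beta}\Big)^2,
\]
and with the following property. Two distinct states satisfy the Rankine--Hugoniot conditions if and only if they are $z$ and $z-ae_i+\psi(a)e_j$, for some $i$ and $a>0$. The speed is then $\lambda(z,(-1)^i\beta(a))$, and we call $\ell_i(z,a)$ the corresponding slowness. The jump is compressive if and only if $z$ is behind.
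\item For $z$ and $a$ in bounded sets,
\begin{equation}\label{eq:lax}
\ell_i(z)+a/C\le\ell_i(z,a)\le\ell_i\big(z-ae_i+\psi(a)e_j\big)-a/C .
\end{equation}
Both $\psi$ and $D_i(z,a)=a\,\ell_i(z,a)-\int_0^a\ell_i(z-ue_i)\,du$ are smooth and $O(a^3)$. We extend them by $0$ for $a<0$.
\item For $a>0$,
\begin{equation}\label{eq:refl}
\psi'(a)\,\frac{\ell_i(z,a)+\ell_j(z)}{\ell_i(z,a)-\ell_i(z)}=\frac{\sigma-\beta(a)}{\sigma+\beta(a)}\cdot\frac{1-(-1)^i\sigma v}{1+(-1)^i\sigma v}.
\end{equation}
For $z$ in a bounded set, the supremum of this quantity is less than $1$.
\item There is an entropy pair $(\mathcal N,\mathcal F)$ such that $\partial_t\mathcal N+\partial_x\mathcal F$ is positive on compressive jumps and negative on the other ones.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $J/E=(1+\sigma^2)v/(1+\sigma^2v^2)$ has positive derivative in $v$, and $E$ is linear in $\rho$. So $U$ is a diffeomorphism onto its image. A direct computation gives
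\[
2\,\partial_{z_i}\ln|\lambda_i|=\frac{1+\sigma^2}\sigma-\frac{2\sigma(1-v^2)}{1-\sigma^2v^2}\ge\frac{1-\sigma^2}{\sigma}.
\]

The condition $\lambda\,[U]=[F]$ holds if and only if $\nu=(\lambda+J)/E$ is the same on both sides and $\nu\,[J]=[S]$. Then also $\nu\,[E]=[J]$. These are the jump conditions in Minkowski space, with speed $\nu$. Their classical solution is as follows. The jump moves with speed $\pm\beta$ relative to the denser fluid and $\pm\sigma^2/\beta$ relative to the other one, where $\beta\in\,]\sigma^2,\sigma[$. The ratio of the densities is $\sigma^2(1-\beta^2)/(\beta^2-\sigma^4)$. Inserting $\nu=(v\pm\beta)/(1\pm v\beta)$ in $\lambda=E\nu-J$ gives $\lambda(z,\pm\beta)$.

The sizes of the jumps of $y$ and $w$ are therefore
\[
[y]=\frac\sigma{1+\sigma^2}\ln\frac{\sigma^2(1-\beta^2)}{\beta^2-\sigma^4},\qquad
[w]=\artanh\frac{\sigma^2}\beta-\artanh\beta .
\]
Set $a=[w]+[y]$ and $\psi=[w]-[y]$. Differentiating,
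\[
\frac{da}{d\beta}=-\frac{(1-\sigma^2)(\sigma+\beta)^2}{(1-\beta^2)(\beta^2-\sigma^4)},\qquad
\frac{d\psi}{d\beta}=-\frac{(1-\sigma^2)(\sigma-\beta)^2}{(1-\beta^2)(\beta^2-\sigma^4)} .
\]
This proves~1. Letting $a\to0$ gives $DF\,e_i=\lambda_i\,DU\,e_i$.

The speed also equals $\lambda(\cdot,\pm\sigma^2/\beta)$ at the less dense state. Since $\beta<\sigma<\sigma^2/\beta$ and $\beta'<0$, we get~\eqref{eq:lax}. The bound on $D_i$ follows from the standard expansion $\ell_i(z,a)=\ell_i(z)-\frac a2\partial_{z_i}\ell_i(z)+O(a^2)$, see~\cite[Chapter~5]{Bressan}.

Identity~\eqref{eq:refl} follows from the formula for $\psi'$ and from
\[
\frac1{\lambda(z,\beta_1)}-\frac1{\lambda(z,\beta_2)}=\frac{(1+\sigma^2v^2)(\beta_2-\beta_1)}{\rho\,(\beta_1-\sigma^2v)(\beta_2-\sigma^2v)} .
\]
Its right hand side is at most $\frac{1-\sigma}{1+\sigma}\cdot\frac{1+\sigma|v|}{1-\sigma|v|}$, which proves~3.

Finally, let $n=\rho^{1/(1+\sigma^2)}(1-v^2)^{-1/2}$, $\mathcal N=n/E$ and $\mathcal F=n\,(v-J/E)$. On either side of a jump, $\lambda\mathcal N-\mathcal F=n\,(\nu-v)$ is the flux of entropy through it. In the rest frame of the jump $J$ is continuous. So, where the fluid has speed $u$ in that frame, the size of this flux is a constant times $\exp\big(f(u)/(1+\sigma^2)\big)$, with
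\[
f(u)=\sigma^2\ln u+\frac{1-\sigma^2}2\ln(1-u^2).
\]
We have
\[
\frac d{d\beta}\Big(f(\beta)-f(\sigma^2/\beta)\Big)=-\frac{(1+\sigma^2)(\sigma^2-\beta^2)^2}{\beta\,(1-\beta^2)(\beta^2-\sigma^4)} .
\]
Hence the flux is strictly larger on the denser side, by an amount $O(a^3)$. The order of vanishing shows that $(\mathcal N,\mathcal F)$ is an entropy pair, and the sign gives~4.
\end{proof}

\end{document}
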